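\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\Min}{\operatorname*{Min}}

\begin{document}

\title{\Large\bf A Complete Reconstruction of Quark Mass Matrices\\ from Horizontal U(1) Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any hierarchical Yukawa texture with independent generic coefficients, we derive the exact order in $\e$ of every CKM element. In the supersymmetric U(1) model with one singlet, the result takes a closed form for all charges, K\"ahler corrections and numbers of generations. It shows that the data fix the charges uniquely whenever the mixing does not grow away from the diagonal and neighbouring generations mix at least as strongly as their squared mass ratios. The second condition is sharp. We then allow the conjugate of the singlet to couple as well, and classify all charges, of any size or sign, that give the standard mass ratios and the Wolfenstein hierarchy. With $y_t\sim1$ and $y_b\sim\e^x$, there are exactly $6,18,40,28$ assignments for $x=0,1,2,3$, and $32$ for each $x\geq4$.
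\end{abstract}

\noindent{\bf 1. Introduction}
\medskip

The quark masses span five orders of magnitude, and the Standard Model offers no reason for this. A horizontal U(1) symmetry, broken by a singlet $\phi$, turns masses and mixing angles into powers of $\e=\langle\phi\rangle/M$ \cite{fn,lns}. The idea is predictive to the extent that the charges can be recovered from these powers.

Chun and Lukas \cite{cl} studied this question in the supersymmetric model with one singlet. They argued that the only solutions are two patterns from \cite{dps,blr}, with doublet charges (I) $(3,2,0)$ and (II) $(-3,2,0)$. Their argument treats the entries filled in by the K\"ahler potential as independent. These entries were later shown to be correlated, so that their effect on the CKM matrix is subdominant \cite{ei,king}. Pattern (II) is therefore already known to fail \cite{dmt,dlmt}, and the uniqueness argument has to be rebuilt.

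Recent work has concentrated on the model in which both $\phi$ and $\phi^*$ couple. It has been explored numerically \cite{fmv}, with scans of charges up to $4$ \cite{ccnt,gm} and up to $10$ \cite{isw} in magnitude. The larger scan finds viable negative charges. As far as we know, neither model has been classified for unrestricted charges. The obstacle is that the usual rule $V_{ij}\sim\e^{|q_i-q_j|}$ fails for general charges.

On the mathematical side, the orders of generic eigenvalues and singular values are known to follow from assignment problems \cite{abg,hook}. Eigenvectors have been treated for matrices with independent entries \cite{abg} and for tropically positive definite matrices \cite{agkt}, but $YY^\dagger$ is in general of neither kind. Approximations with error bounds are available for three generations \cite{vg}.

In the first half of this paper we find the exact orders of the mixing elements and use them to prove a uniqueness theorem for the supersymmetric model, for a whole range of data and any number of generations. In the second half we classify the solutions of the model with $\phi$ and $\phi^*$. All results concern leading powers of $\e$ for generic coefficients. Anomaly cancellation is not imposed.
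\bigskip

\noindent{\bf 2. Masses and mixing angles from a general texture}
\medskip

Consider an $N\times N$ Yukawa matrix, in a basis with canonical kinetic terms, whose entries are convergent power series in the real parameter $\e$:
\be
Y_{ij}=\e^{n_{ij}}\big(c_{ij}+O(\e)\big),\qquad n_{ij}\in\{0,1,2,\dots,\infty\}.
\ee
The rows label the doublets. The $c_{ij}$ are independent complex numbers. We take them {\it generic}, meaning that they avoid the zeros of some non-zero polynomial in $c$ and $\bar c$. The {\it order} of a series is its lowest power of $\e$. By Rellich's theorem \cite{kato}, the Hermitian analytic matrix $H=YY^\dagger$ has analytic eigenvalues and an analytic unitary matrix $U$ of eigenvectors.

A {\it matching} is a set of entries in distinct rows and distinct columns. Its cost is the sum of their $n_{ij}$. Let $\delta(I,J)$ be the least cost of a matching with row set $I$ and column set $J$. Let $\delta_r$ be the least cost for size $r$, with $\delta_0=0$, and call matchings of this cost optimal. The minors are
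\be
\det Y_{IJ}=\e^{\delta(I,J)}\big(\Delta_{IJ}(c)+O(\e)\big),
\ee
where $\Delta_{IJ}$ has one monomial for each cheapest matching. By the Cauchy--Binet formula, the $r$-th elementary symmetric function of the eigenvalues of $H$ is $\e^{2\delta_r}(E_r+O(\e))$. Here $E_r$ is the sum of $|\Delta_{IJ}|^2$ over the optimal $(I,J)$ of size $r$. The $r$-th heaviest mass thus has the known order
\be
\rho=\delta_r-\delta_{r-1}.
\ee
We assume throughout that these $N$ orders are finite and distinct.

Fix $r$. The eigenvalue is $\lambda=\e^{2\rho}(\lambda_0+O(\e))$ with $\lambda_0=E_r/E_{r-1}$, and we write $U_k$ for the components of its eigenvector. Define the {\it excess}
\be\label{excess}
w(I,J)=\delta(I,J)-\delta_r-(|J|-r)\rho .
\ee
Since $\delta_t$ is strictly convex in $t$, we have $w\geq0$, with equality exactly for optimal matchings of sizes $r-1$ and $r$.

Call a row $p$ a {\it pivot} if there are optimal matchings of sizes $r-1$ and $r$ with row sets $I_0$ and $I_0\cup p$. A pivot always exists. Indeed, the symmetric difference of two optimal matchings of these sizes contains an alternating path with one more entry from the larger matching. Exchanging entries along this path preserves the total cost, so both new matchings are optimal. The larger one uses the rows of the old smaller one and one more.

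Let $\chi$ be the characteristic polynomial of $H$. We use the identity
\be\label{adj}
{\rm adj}(\lambda-H)_{kp}=\chi'(\lambda)\,U_k\bar U_p ,
\ee
in which $\chi'(\lambda)$ has order $2\delta_{r-1}+2(N-r)\rho$. Split $E_t=E_t^++E_t^-$ according to whether the row set contains $p$ or not. For $k=p$, the left side of (\ref{adj}) is the characteristic polynomial of $H$ with row and column $p$ removed. Only the sizes $r-1$ and $r$ contribute at leading order, and we obtain
\be\label{diag}
|U_p|^2\Big|_{\e=0}=\frac{E_r^+}{E_r}-\frac{E_{r-1}^+}{E_{r-1}}=\frac{f}{E_rE_{r-1}},\qquad
f=E_r^+E_{r-1}^--E_r^-E_{r-1}^+ .
\ee
For a pivot, $f$ is not the zero polynomial. To see this, set all rows of $c$ outside $I_0\cup p$ to zero. Then $E_r^-=0$, while $E_r^+E_{r-1}^-$ can be made positive. Hence $U_p\sim1$.

For $k\neq p$, the cofactor expands as
\be\label{cof}
{\rm adj}(\lambda-H)_{kp}=\sum_{I,J}\pm\,\lambda^{N-1-|J|}\,\det Y_{I\cup k,J}\;\overline{\det Y_{I\cup p,J}},
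\ee
where $k,p\notin I$ and $|J|=|I|+1$. After division by $\chi'(\lambda)$, each term has order $w(I\cup k,J)+w(I\cup p,J)$.

We now show that the lowest terms cannot cancel. Their coefficients add up to a polynomial $\Phi(\lambda_0;c,\bar c)$. It is not the zero polynomial, since different $(I,J)$ give different monomials. It also does not contain row $p$ of $c$, which enters (\ref{cof}) only through $\bar c$.

Treat $c$ and $\bar c$ as independent variables and multiply row $p$ of $c$ by $\tau$. The coefficients of $\Phi$, as a polynomial in $\lambda_0$, do not change. But
\be
\lambda_0=\frac{E_r^-+\tau E_r^+}{E_{r-1}^-+\tau E_{r-1}^+}
\ee
takes infinitely many values, because $f\neq0$. So $\Phi(E_r/E_{r-1};c,\bar c)$ is a non-zero rational function. Such a function cannot vanish identically when $\bar c$ is the conjugate of $c$. We conclude that {\it if $p$ is a pivot, then $U_p$ has order zero, and for $k\neq p$ the order of $U_k$ is exactly}
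\be\label{master}
s_k=\Min_{I,J}\big[\,w(I\cup k,J)+w(I\cup p,J)\,\big].
\ee

Write $s_{ki}$ for this order in the $i$-th eigenvector, and $v_{ij}$ for the order of $V_{ij}$, where $V=U^{u\dagger}U^d$. The leading coefficients of the ratios $U_k/U_p$ are rational in $c$ and $\bar c$. Rephasing the rows of $Y^d$ alone gives independent phases to the terms of $\sum_k\bar U^u_{ki}U^d_{kj}$. These terms therefore do not cancel either, and
\be\label{ckm}
v_{ij}=\Min_k\,[\,s^u_{ki}+s^d_{kj}\,].
\ee

We number the generations from light to heavy, so that $\rho_1>\dots>\rho_N$. Suppose that the mixing is small, $v_{ij}>0$ for $i\neq j$. Every row $k$ has $s^u_{ki}=0$ for some $i$ and $s^d_{kj}=0$ for some $j$, and (\ref{ckm}) forces $i=j$. We can thus label the doublets so that $U^u$ and $U^d$ are both diagonal at $\e=0$.

Summing (\ref{diag}) over the $r$ heaviest states gives $E_r^+/E_r$. Hence $U$ is diagonal at $\e=0$ exactly when, for each $r$, all optimal matchings of size $r$ use the last $r$ rows. Doublet $i$ is then the only pivot of generation $i$.
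\bigskip

\noindent{\bf 3. Reconstruction of supersymmetric quark mass matrices}
\medskip

Let $\phi$ have charge $-1$, and absorb the Higgs charges into those of the quark singlets. Holomorphy gives $n^u_{ij}=q_i+u_j$ when this is a non-negative integer, and $n^u_{ij}=\infty$ otherwise. The same holds for $n^d_{ij}$ with $d_j$.

Doublets whose charges differ by a non-integer do not mix at all. As $V$ has no exact zeros, we may take all charges to be integers. We identify assignments related by relabelling, or by the shift $(q,u,d)\to(q+t,u-t,d-t)$.

We first remove the K\"ahler corrections, following the idea of \cite{ei}. Let $\Lambda_q$ be the set of matrices whose $(i,j)$ entry has order at least $|q_i-q_j|$. It is closed under products, and under inversion of matrices that are invertible at $\e=0$. The K\"ahler metric of the doublets lies in $\Lambda_q$ and is positive at $\e=0$.

A Cholesky decomposition, with the doublets ordered by charge, normalizes this metric by a matrix $T\in\Lambda_q$ with $T_{ik}=0$ for $q_i<q_k$. Both $T$ and $T^{-1}$ preserve the texture, including its zeros. So $Y\to TY$ is an invertible linear change of the $c_{ij}$, which remain generic. The singlets are treated in the same way, and Section 2 applies for any K\"ahler coefficients.
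\medskip

Consider one sector, say the up quarks. Choose a doublet $i$ and a singlet $j$ with the smallest non-negative charge sum, and use $Y_{ij}$ to clear its row and column. Any other non-zero entry $Y_{kj}$ has $q_k\geq q_i$, and any non-zero $Y_{il}$ has $u_l\geq u_j$. The operations therefore preserve the texture, and the remaining coefficients stay generic. Repeating this step pairs each doublet with a singlet, unless a quark is massless. Give paired fields the same index. Then
\be\label{smith}
Y=A\,D\,B,\qquad D={\rm diag}(\e^{\rho_i}),\qquad \rho_i=q_i+u_i .
\ee
Here $A^{\pm1}\in\Lambda_q$ and $B^{\pm1}\in\Lambda_u$, and $(A^{\pm1})_{kl}=0$ for $q_k<q_l$. This is the graded Smith form familiar from persistent homology \cite{zc}.

Since $A^{\pm1}$ and $B^{\pm1}$ are bounded, the $\rho_i$ are the orders of the masses. The $r$ cheapest pairs thus form an optimal matching, and doublet $i$ is a pivot for the mass of order $\rho_i$. A given pairing results from this procedure exactly when
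\be\label{greedy}
q_i+u_j\notin\big[\,0,\ \Min(\rho_i,\rho_j)\,\big)\qquad\mbox{for all }i,j .
\ee

With $z_+={\rm Max}(z,0)$, we claim that
\be\label{closed}
s_{ki}=|q_k-q_i|+2\times
\begin{cases}
\displaystyle\Min_{l:\ q_l\leq q_k}\big[q_k-q_l+(\rho_l-\rho_i)_+\big], & q_k\leq q_i,\\[3mm]
\displaystyle\Min_{l:\ q_l\geq q_k}\big[q_l-q_k+(\rho_i-\rho_l)_+\big], & q_k\geq q_i .
\end{cases}
\ee
If $q_k=q_i$, both sides vanish, since exchanging the two rows is a symmetry of the texture. Let $q_k\neq q_i$.

For the lower bound, note that the two excesses in (\ref{master}), when finite, differ by $|q_k-q_i|$. Hence $U\in\Lambda_q$. Write $Y=U\hat mW^\dagger$ with $\hat m$ diagonal. The same argument for $Y^T$ gives $W\in\Lambda_u$. From (\ref{smith}),
\be
A^{-1}U=DBW\hat m^{-1},\qquad U^\dagger A=\hat mW^\dagger B^{-1}D^{-1}.
\ee
The $(l,i)$ entry of the first matrix therefore has order at least $|q_l-q_i|$, and also at least $\rho_l-\rho_i+|u_l-u_i|$. For $q_l\leq q_i$, its order is thus at least $q_i-q_l+2(\rho_l-\rho_i)_+$. Multiplying by $A$ gives the first line of (\ref{closed}) as a lower bound. Likewise, for $q_l\geq q_i$ the $(i,l)$ entry of $U^\dagger A$ has order at least $q_l-q_i+2(\rho_i-\rho_l)_+$. Multiplying by $A^{-1}$ gives the second line as a lower bound.

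For the upper bound, it is enough to find a matching that uses the lower-charged of the doublets $k,i$, omits the other, and has excess at most the bracket in (\ref{closed}). Replacing the lower-charged doublet by the other then supplies the second matching in (\ref{master}). Let $M_0$ consist of the pairs with $\rho_l<\rho_i$.
\begin{itemize}
\item For $q_k<q_i$, take $M_0$ itself if it uses $k$. Otherwise add pair $l$ if it is absent, which costs an excess $(\rho_l-\rho_i)_+$. Then replace doublet $l$ by $k$, which costs $q_k-q_l$.
\item For $q_k>q_i$, start from $M_0$ together with pair $i$, and stop if $k$ is not used. Otherwise remove pair $l$ if it is present, which costs $(\rho_i-\rho_l)_+$. If $l\neq k$, replace doublet $k$ by $l$, which costs $q_l-q_k$.
\end{itemize}
This proves (\ref{closed}).

Now label the up and down states by their doublets, and insert (\ref{closed}) into (\ref{ckm}) for $q_i\leq q_j$. A term with $q_k>q_j$ is never smaller than the term $k=j$, as follows from $s^d_{kj}\geq q_k-q_j$ and the second line of (\ref{closed}). Similarly, a term with $q_k<q_i$ is never smaller than the term $k=i$. The remaining terms give {\it the CKM matrix for arbitrary charges}:
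\be\label{susy}
v_{ij}=q_j-q_i+2\Min_{l,m}\big[\,q_l-q_m+(\rho^u_i-\rho^u_l)_++(\rho^d_m-\rho^d_j)_+\big].
\ee
The minimum runs over $q_l\geq q_m$, $q_l\geq q_i$ and $q_m\leq q_j$. For $q_i>q_j$, exchange $(i,u)$ with $(j,d)$. The even correction to the usual rule is in line with the known quadratic suppression of lifted zeros \cite{en}.
\medskip

We turn to the inverse problem. Let the masses be given, together with finite $v_{ij}>0$ for $i\neq j$. By Section 2, doublet $i$ belongs to generation $i$ in both sectors. By (\ref{susy}), the $q_i$ are distinct. Taking $l=m$ to be the lighter generation in (\ref{susy}) shows that
\be\label{normal}
v_{ij}=v_{ji}=q_i-q_j\qquad\mbox{whenever }i<j\mbox{ and }q_i>q_j .
\ee
Assume that for every $i<N$ the data satisfy
\be\label{hyp}
v_{i,i+1}\leq2\Min_{f=u,d}(\rho^f_i-\rho^f_{i+1}),\qquad
v_{lm}\geq v_{i,i+1}\quad\mbox{for }l\leq i<m .
\ee
The first condition says that $|V_{i,i+1}|\gtrsim(m_i/m_{i+1})^2$ in both sectors. The second says that the mixing does not grow away from the diagonal.

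Suppose that $q_i<q_{i+1}$, and let $(l,m)$ attain the minimum in (\ref{susy}) for $j=i+1$. If $l>i$, the bracket is at least $\rho^u_i-\rho^u_{i+1}$. If $m\leq i$, it is at least $\rho^d_i-\rho^d_{i+1}$. Either case violates the first condition. So $l\leq i<m$, and hence $q_l>q_m$. Then (\ref{normal}) gives $v_{lm}=q_l-q_m<v_{i,i+1}$, which violates the second condition.

The charges must therefore decrease with the generation. Combining this with (\ref{normal}) and (\ref{greedy}), we find that {\it for any data obeying (\ref{hyp}) there is at most one charge assignment, namely}
\be\label{unique}
q_i=\sum_{k=i}^{N-1}v_{k,k+1},\qquad u_i=\rho^u_i-q_i,\qquad d_i=\rho^d_i-q_i .
\ee
{\it It reproduces the data if and only if, for all $i<j$ and $f=u,d$,}
\be\label{exist}
v_{ij}=v_{ji}=\sum_{k=i}^{j-1}v_{k,k+1},\qquad v_{ij}\notin\big(\rho^f_i-\rho^f_j,\ \rho^f_i\,\big].
\ee
The first condition in (\ref{hyp}) cannot be relaxed by even one unit. For two generations with $\rho^u=\rho^d=(\rho,0)$, both $q_1-q_2=2\rho+1$ and $q_1-q_2=-1$ give $v_{12}=2\rho+1$.

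The measured $|V_{us}|$ and $|V_{cb}|$ exceed the relevant squared mass ratios by about two orders of magnitude, and $|V_{ub}|$ is smaller than both. Uniqueness thus holds for any reasonable rounding of the data to powers of $\e$, and $V_{ub}\sim V_{td}\sim V_{us}V_{cb}$ is unavoidable. In particular, take the values used in \cite{cl},
\be\label{data}
\rho^u=(8,4,0),\qquad\rho^d=(x+4,x+2,x),\qquad
v=\begin{pmatrix}0&1&3\\1&0&2\\3&2&0\end{pmatrix}.
\ee
For every $x\geq0$ there is exactly one solution. It is pattern (I), with $q=(3,2,0)$, $u=(5,2,0)$ and $d=(x+1,x,x)$. Pattern (II) has the required pairing only for $x\leq2$, and then (\ref{susy}) gives $V_{us}\sim\e^9$ and $V_{ub}\sim\e^{11}$.
\bigskip

\noindent{\bf 4. Quark mass matrices without holomorphic zeros}
\medskip

If $\phi^*$ may also couple, the exponents become $|q_i+u_j|$ and $|q_i+d_j|$, as in \cite{ccnt,isw}. In either sector we write
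\be
n_{ij}=|q_i-a_j|,\qquad a_j=-u_j\ \mbox{ or }\ -d_j ,
\ee
and regard rows and columns as points on a line. Kinetic corrections preserve this texture by the triangle inequality, and the charges may again be taken to be integers. We now also identify assignments that differ by an overall sign.

The cost $\delta(I,J)$ is at least $|\sum_Iq-\sum_Ja|$ and has the same parity. Also, the quantity subtracted from it in (\ref{excess}) is at most $\delta_N$. For small mixing, (\ref{master}) and (\ref{ckm}) therefore give
\be\label{parity}
v_{ij}\equiv q_i-q_j\pmod 2,\qquad |q_i-q_j|\leq v_{ij}+2\delta^u_N+2\delta^d_N .
\ee
Each column lies within $\delta_N$ of some row, so any such data admit only finitely many solutions. The parity rule excludes, for instance, $(v_{12},v_{23},v_{13})=(1,2,4)$. We now find all solutions for the data (\ref{data}).

Both $U^u$ and $U^d$ are diagonal at $\e=0$, so (\ref{ckm}) requires $s_{ki}\geq v_{ki}$ in each sector. The second column of $U$ is, up to a phase, the conjugate cross product of the other two. It is thus enough to require
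\be\label{bounds}
s_{21}\geq1,\qquad s_{23}\geq2,\qquad s_{13}\geq3,\qquad s_{31}\geq3 .
\ee
For the same reason, $s_{12}=1$ exactly when $s_{21}=1$, and $s_{32}=2$ exactly when $s_{23}=2$. Write $[ki]$ for the statement that the bound on $s_{ki}$ is saturated. Given (\ref{bounds}), the CKM matrix is correct if and only if
\be\label{logic}
\begin{array}{ll}
V_{us}: & [21]^u\ \mbox{ or }\ [21]^d,\\
V_{cb}: & [23]^u\ \mbox{ or }\ [23]^d,\\
V_{ub}: & [31]^u\ \mbox{ or }\ [13]^d\ \mbox{ or }\ ([21]^u\mbox{ and }[23]^d),\\
V_{td}: & [13]^u\ \mbox{ or }\ [31]^d\ \mbox{ or }\ ([23]^u\mbox{ and }[21]^d).
\end{array}
\ee
\smallskip

{\it Up quarks.} The top mass allows us to set $q_3=a_3=0$. For the top eigenvector $w=\delta$, so (\ref{master}) gives $s_{k3}=|q_k|$, attained at $J=\{3\}$. Hence $|q_1|\geq3$ and, fixing the overall sign, $q_2\geq2$. The equalities are $[13]^u$ and $[23]^u$.

Since $n_{ij}\leq n_{i3}+n_{3j}$, a matching that uses row 3 can be made to contain the entry $(3,3)$ at no extra cost. After ordering the first two columns, the masses and the optimal row sets are therefore correct exactly when
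\be\label{upc}
n_{22}=4\leq n_{21},\qquad n_{11},n_{12}\geq5,\qquad \Min[\,n_{11}+4,\ n_{12}+n_{21}]=12 .
\ee
Matchings on the rows $\{2,3\}$, $\{1,3\}$ and $\{1,2\}$ then cost at least $4$, $5$ and $7$. For the lightest state, $w=\delta-4$ for $|J|=2$ and $w=\delta+4$ for $|J|=1$. So (\ref{bounds}) holds. Moreover, $[21]^u$ holds exactly when some column has $n_{2j}=4$ and $n_{1j}=5$. Statement $[31]^u$ needs a column with $n_{2j}=4$ and $\Min[n_{1j}+q_2,\,|q_1|+4]=7$, so it implies $[21]^u$ or $[13]^u$.

Put $g=|q_1-q_2|$, which is odd by (\ref{parity}). For $j=1,2$ write
\be\label{y}
-u_j=q_2+y_j\,{\rm sign}(q_1-q_2),
\ee
so that $n_{2j}=|y_j|$ and $n_{1j}=|y_j-g|$. If $y_2=-4$, then (\ref{upc}) reduces to $|y_1-g|=8$ and $|y_1|\geq4$. If $y_2=4$, it requires $g\geq9$ and $|y_1|\geq4$, together with $|y_1-g|\geq8$ and $|y_1|\geq16-g$, one of the last two being an equality. The solutions are
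\be\label{up}
\begin{array}{c|l|c}
g & (y_1,y_2) & \mbox{number }n_u(g)\\ \hline
1,\,3 & (g\pm8,\,-4) & 2\\
5,\,7 & (g+8,\,-4) & 1\\
9,\,11 & (g+8,\,\pm4),\ \ (g-16,\,4) & 3\\
\geq13 & (g\pm8,\,\pm4),\ \mbox{independent signs} & 4
\end{array}
\ee
Statement $[21]^u$ holds for $g=1$, and for $g=9$ with $y_2=4$, and in no other case.
\medskip

{\it Down quarks.} Subtract $x$ from all exponents, which leaves $w$ unchanged, and define
\be
R_{ij}=|q_i-a_j|-x-v_{i3},\qquad (v_{13},v_{23},v_{33})=(3,2,0).
\ee
The bottom mass requires $R_{3j}\geq0$ and, say, $R_{33}=0$. The term $J=\{3\}$ in (\ref{master}), together with (\ref{bounds}), gives $R_{13},R_{23}\geq0$. For $j\neq3$, the matching $\{(i,j),(3,3)\}$ costs at least $2$ if $i=2$. It costs at least $3$ if $i=1$, because it cannot be optimal. So all $R_{ij}\geq0$.

Call a matching {\it tight} if all its entries have $R=0$. Given $R\geq0$, the masses are correct exactly when
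\be\label{downc}
\begin{array}{l}
\mbox{rows $\{2,3\}$ have a tight matching, and}\\
\mbox{the least total $R$ of a full matching is $1$.}
\end{array}
\ee
The optimal row sets are then also correct. Let $R(I,J)$ be the least total $R$ on $(I,J)$. Equation (\ref{master}) gives
\be\label{sd}
\begin{array}{ll}
s_{23}=2+\Min_j[R_{2j}+R_{3j}],\quad & s_{21}=1+\Min_J[R(13,J)+R(23,J)],\\[1mm]
s_{13}=3+\Min_j[R_{1j}+R_{3j}], & s_{31}=3+\Min_J[R(12,J)+R(23,J)],
\end{array}
\ee
apart from terms of order at least $7$. So (\ref{bounds}) holds, and $[ki]^d$ says that the corresponding minimum is zero.

Let $Z_i$ be the interval with centre $q_i$ and radius $x+v_{i3}$. No column lies in its interior, and $R_{ij}$ is the distance from $a_j$ to $Z_i$. We say that a column {\it touches} $Z_i$ if it lies at an endpoint.

The condition on $V_{cb}$ requires $q_2=2$ or a column touching both $Z_2$ and $Z_3=[-x,x]$. If $q_2=2$, then $Z_2=[-x,x+4]$, and the column touching $Z_3$ must lie at $-x$. In all cases, then, $[23]^d$ holds and there is a column at a point $P$ with
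\be
P=\pm x,\qquad q_2=P+x+2,\qquad Z_2=[P,F],\qquad F=P+2x+4 .
\ee
The other endpoint of $Z_3$ is available only if $P=x>0$. We then call it $G=-x$.

Some column must touch $Z_1$. Otherwise $[21]^d$ and $[31]^d$ fail, and $V_{td}$ requires $|q_1|=3$. But then $P\in Z_1$, so the column at $P$ either touches $Z_1$ or lies in its interior.

A column touching $Z_1$ belongs to the tight matching of rows $\{2,3\}$, since no full matching is tight. It thus lies at $P$, $F$ or $G$. As $Z_1$ has length $2x+6$ and $P$ is not in its interior, four cases remain.
\begin{itemize}
\item[(a)] $Z_1$ starts at $P$. Then $F$ is in its interior, and the tight pair of columns is $(P,P)$ or $(P,G)$.
\item[(b)] $Z_1$ ends at $P$. Then $G$, if defined, is in its interior, and the tight pair is $(P,P)$ or $(P,F)$.
\item[(c)] $Z_1$ starts at $F$, and there are columns at $P$ and $F$.
\item[(d)] $Z_1$ ends at $G$, and there are columns at $P$ and $G$.
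\end{itemize}

In (a) and (b) with the pair $(P,P)$, and in (c) and (d), any two rows can be tightly matched to the two columns named. Condition (\ref{downc}) then puts the remaining column at distance one from the interval $Z_1\cup Z_2\cup Z_3$, on either side. All four statements $[ki]^d$ hold, except for $[13]^d$ in case (c). Cases (a), (b) and (d) therefore satisfy (\ref{logic}) with any up sector from (\ref{up}). In case (c) we have $q_1>3$, so $V_{ub}$ requires $[21]^u$.

In (a) with the pair $(P,G)$, the column at $G$ is at distance $2x\geq2$ from $Z_1$ and $Z_2$, so it must be matched to row 3. The remaining column is then at distance one from $Z_1\cup Z_2$, and $[31]^d$ fails. Since $q_2>2$ and $q_1>3$, the element $V_{td}$ is too small. This case is excluded.

In (b) with the pair $(P,F)$, which we call (b$'$), the column at $F$ is at distance at least $4$ from $Z_1$ and $Z_3$, so it must be matched to row 2. The remaining column is at distance one from $Z_1\cup Z_3$, and the only allowed position is $P-2x-7$. Here $[13]^d$ and $[31]^d$ hold but $[21]^d$ fails, so $V_{us}$ requires $[21]^u$.

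Cases (b$'$) and (c) both have $g=2x+5$. They thus survive exactly when $x=2$ and $y_2=4$. We arrive at {\it the complete list of solutions}, with $q_3=u_3=0$, $q_2=P+x+2$ and $P=\pm x$:
\be\label{list}
\begin{array}{l|c|c|l|l}
 & q_1 & g & (-d_1,-d_2,-d_3) & \mbox{condition}\\ \hline
\mbox{(a)} & P+x+3 & 1 & (-x-1\mbox{ or }P+2x+7,\ P,\ P) & \\
\mbox{(b)} & P-x-3 & 2x+5 & (P-2x-7\mbox{ or }P+2x+5,\ P,\ P) & \\
\mbox{(b$'$)} & P-5 & 9 & (P-11,\ P+8,\ P) & x=2,\ y_2=4\\
\mbox{(c)} & P+13 & 9 & (-3\mbox{ or }P+19,\ P+8,\ P) & x=2,\ y_2=4\\
\mbox{(d)} & -2x-3 & 4x+5 & (-3x-7\mbox{ or }3x+5,\ -x,\ x) & P=x>0
\end{array}
\ee
The up-type charges follow from (\ref{y}) and (\ref{up}). For $x=0$ there are $2n_u(1)+2n_u(5)=6$ solutions. For $x\geq1$ there are $8+4n_u(2x+5)+2n_u(4x+5)$, with $4+8$ more from (b$'$) and (c) when $x=2$.
\medskip

{\it CP violation.} We finally ask which solutions also give a Jarlskog invariant ${\cal J}\sim\e^6$. In each sector take the diagonal of $U$ positive, and let $\alpha,\beta,\gamma$ be the coefficients of $\e,\e^2,\e^3$ in $U_{12},U_{23},U_{13}$. Multiplying out $V$ gives
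\be\label{jarl}
{\cal J}=|\beta_d-\beta_u|^2\,{\rm Im}\big[(\alpha_d-\alpha_u)(\kappa-\alpha_u)^*\big]\,\e^6+O(\e^7),\qquad
\kappa=\frac{\gamma_d-\gamma_u}{\beta_d-\beta_u}.
\ee
Also, $V_{td}\sim\e^3$ means that $\kappa\neq\alpha_d$.

In (\ref{list}) exactly two columns touch the intervals. Let $z_i\in\mathbb C^2$ hold the coefficients $c^d_{ij}$ in these columns, with zero wherever $R_{ij}>0$. The leading terms of (\ref{cof}) give
\be
\alpha_d=\frac{\det(z_1,z_3)}{\det(z_2,z_3)},\qquad
\beta_d=\frac{z_2\cdot\bar z_3}{|z_3|^2},\qquad
\gamma_d=\frac{z_1\cdot\bar z_3}{|z_3|^2}.
\ee

In (a) and (b) the vector $z_1$ is arbitrary. So $\alpha_d$ and $\gamma_d$ vary independently, and ${\cal J}\sim\e^6$. Whenever $[21]^u$ holds, varying $c^u_{12}$ moves $\alpha_u$ freely. It leaves $\kappa$ fixed, because $n^u_{12}=5$. Hence again ${\cal J}\sim\e^6$. This covers (b$'$), (c), and (d) with $x=1$, $y_2=4$.

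In the rest of case (d) we have $\alpha_u=\beta_u=\gamma_u=0$, $z_1\propto(1,0)$ and $z_2\propto(0,1)$. Then $\gamma_d/(\alpha_d\beta_d)=-|z_{31}/z_{32}|^2$ is real, and the $\e^6$ term vanishes. The numbers of solutions are therefore
\be\label{count}
\begin{array}{l|ccccc}
x & 0 & 1 & 2 & 3 & \geq4\\ \hline
\mbox{masses and all }|V_{ij}| & 6 & 18 & 40 & 28 & 32\\
\mbox{with }{\cal J}\sim\e^6\mbox{ in addition} & 6 & 16 & 32 & 20 & 24
\end{array}
\ee

For $x=3$, which is appropriate to a single Higgs doublet, the charges in (\ref{list}) and (\ref{up}) reach $17$ in magnitude. A smaller example is case (a) with $P=3$, namely $q=(9,8,0)$, $u=(-1,-4,0)$ and $d=(4,-3,-3)$:
\be
Y^u\sim\begin{pmatrix}\e^8&\e^5&\e^9\\ \e^7&\e^4&\e^8\\ \e&\e^4&1\end{pmatrix},\qquad
Y^d\sim\e^3\begin{pmatrix}\e^{10}&\e^3&\e^3\\ \e^9&\e^2&\e^2\\ \e&1&1\end{pmatrix}.
\ee
It has $V_{cb}\sim\e^2$ although $q_2-q_3=8$.
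\bigskip

\noindent{\bf 5. Conclusion}
\medskip

We have expressed the order of every CKM element through a matching problem, eqs.~(\ref{master}) and (\ref{ckm}). These formulas hold for any texture with independent generic coefficients and masses of distinct orders. In the supersymmetric model with one singlet they reduce to (\ref{susy}). The two-pattern statement of \cite{cl} is thereby replaced by a uniqueness theorem with a necessary and sufficient existence condition, valid for any number of generations and all data obeying (\ref{hyp}). Without holomorphy uniqueness is lost, but the solutions remain finite in number. For the standard exponents they are all given by (\ref{up}) and (\ref{list}).

At $\e\simeq0.2$, coefficients of order one can imitate a power of $\e$, so these results do not replace a statistical ranking of models. We have also not reanalysed the neutrino sector of \cite{cl}. Majorana mass matrices are symmetric, and their entries do not have the independence used in Section 2.

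\end{document}
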